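\documentclass[aps,letterpaper,twocolumn,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\+}{^\dagger}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Td}{T_{\rm dr}}
\newcommand{\Tp}{T_{\rm p}}

\begin{document}
\title{Universal Quantum Computation With Majorana Edge Modes Through
Roughly Calibrated Microwave Chirps Into One Interacting Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that chirped microwave pulses, which move atoms between the ends of
topological wires and one interacting trap, provide universal gates on $n$
logical qubits stored in $n+1$ wires. The gates use no measurements, and their
angles are set by a step in the microwave phase. With couplings known only to
$5\%$, any error $\epsilon=e^{-L}$ is reached with at most 24 pulses in a time
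$O(L\log L)$, using wires of $O(L\log L+\log n)$ sites. Every protocol with this
tolerance and bounded drive needs a time of order $L$. The gate time stays
polynomial in $L$ when the couplings drift on a time scale that is itself only
polynomial in $L$. We prove these bounds for the full many-body Hamiltonian of
any gapped wire with edge modes, whatever its short-range interactions and
disorder.
\end{abstract}
\maketitle

\section{Introduction}
The Majorana modes at the ends of a one-dimensional $p$-wave superfluid store
quantum information nonlocally \cite{Kitaev}. Exchanging them gives gates that
do not depend on the details of the device, but only Clifford gates. The other
gates needed for universal computation are normally unprotected, and their
errors must be removed by distillation \cite{Bravyi}. Here we construct a
complete set of microwave gates whose accuracy is not limited by the
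calibration of the couplings.

Sundar and Mueller proposed to control edge modes in a cold Fermi gas by driving
atoms into another internal state \cite{SM}. They encoded two logical qubits in
three wires, gave pulses for the $X$, $Y$, Hadamard and controlled-$Y$ gates,
and expected the construction to extend to more qubits. Those four gates are
Clifford gates. Moreover, the Hamiltonian used to produce them is quadratic, so
no choice of pulses makes it universal on three or more logical qubits
(Sec.~\ref{sec:limits}). The gates also rely on accurate pulse areas and on
dropping the coupling to bulk quasiparticles.

Non-Clifford gates have been proposed using microwave cavities \cite{Schmidt},
single-electron transfer through quantum dots \cite{Flensberg,Plugge}, and
transfer of the qubit to an atom \cite{Laflamme}. These inherit the errors of
some coupling or of a conventional gate. Composite pulses reduce such errors
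\cite{Yu}. The strongest protection against unknown couplings that we know of is
due to Karzig, Oreg, Refael and Freedman \cite{Karzig1,Karzig2}. Their geometric
$\pi/8$ gate converges exponentially in the number of sweeps when the control
errors are analytic. It is a single-qubit gate, and entangling gates are left to
projective measurements. Its convergence is derived in a model of a few Majorana
operators, with controls that are stable during the gate. For interacting wires,
bounds on the effective Majorana couplings are known at leading order in the
coupling to the probe \cite{Samuelson}.

We go beyond these results in four ways. First, the whole universal set,
including a four-Majorana gate, is unitary and tolerant of miscalibration, with
a number of pulses that does not grow with the accuracy. Second, our error bound
holds at finite speed for the microscopic Hamiltonian, including bulk states and
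interactions. Third, the gate time is optimal up to a factor
$\log\log(1/\epsilon)$. Fourth, the couplings may drift during a gate by far
more than $\epsilon$.

Several ingredients are borrowed. Flensberg showed that adiabatic transfer of
one fermion applies a Majorana operator, and that a level coupled to two
Majorana modes is sensitive to their parity \cite{Flensberg}. Rotation by a
shift of the drive phase is standard for conventional qubits \cite{McKay}.
Echoes that cancel dynamical phases appear in
Refs.~\cite{Jones,Karzig1,Krojer}, and Chebyshev spacing in
Refs.~\cite{Uhrig,Karzig1}. Our proofs use spectral filtering \cite{HastingsWen}
and the iterative adiabatic method \cite{Nenciu,Joye}.

Section~\ref{sec:setup} describes the apparatus and Sec.~\ref{sec:model} lists
our assumptions. In Sec.~\ref{sec:modes} we construct the edge operators, and in
Sec.~\ref{sec:dynamics} we find the action of one pulse. Section~\ref{sec:gates}
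assembles pulses into gates and states the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:logical} treats the logical qubits and
the lower bound on the gate time, and Sec.~\ref{sec:summary} is a summary. The
longer proofs are in the appendices.

\section{Experimental setup}\label{sec:setup}
We consider $n+1\ge3$ wires of ``a'' atoms, with pairing induced by a
surrounding superfluid as in Ref.~\cite{SM}. The probe is one trap orbital that
can hold two other internal states, ``c'' and ``d''. Their contact interaction
$U$ prevents the trap from holding both. We never need the value of $U$.

During a pulse the orbital is brought into contact with at most three wire ends.
One microwave or Raman tone drives a$\leftrightarrow$c at an end $j$, and its
frequency is chirped. A second tone drives a$\leftrightarrow$d at a pair of ends
$k,l$, neither of which lies on the wire of $j$. One parity of this pair is dark
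to the second tone. The other is bright, and its light shift moves the
a$\leftrightarrow$c line outside the range of the chirp. The pulse therefore
fills the trap for only one parity of the pair.

\section{Theoretical model}\label{sec:model}
We set $\hbar=1$, work in the rotating-wave approximation, and use the operator
norm.

\subsection{Wires}
Wire $w$ has $N$ sites, fermion parity $Z_w$, and a static Hamiltonian
$H_w=\sum_{i=1}^N h_i$. The wires need not be alike. We assume the following.
\begin{itemize}
\item[(W1)] Each $h_i$ is even in the fermion operators, acts within sites
$i,\dots,i+r-1$, and has norm at most $J$.
\item[(W2)] The two lowest states have opposite parity. Their energies are $0$
and at most $\Delta/4$, and all other energies are at least $\Delta$. We let
$P_w$ project onto these two states.
\item[(W3)] At each end, some odd Hermitian operator $b$ on the outermost $r$
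sites has $\|b\|\le1$ and $\|P_wbP_w\|\ge\lambda>0$.
\end{itemize}
Physically, the wire is gapped and shows an edge line in the spectrum at both
ends. Long Kitaev chains in the topological phase qualify \cite{Kitaev}.
Interacting chains with a gap and edge modes are studied in
Refs.~\cite{Katsura,Koma}.

The static Hamiltonian and its low-energy projector are
\begin{equation}
H_0=\sum_wH_w+Un_cn_d,\quad \cP=(1-n_cn_d)\prod_wP_w ,
\end{equation}
with any $U\ge\Delta$. We number the ends of wire $w$ as $2w-1$ and $2w$.
Section~\ref{sec:modes} shows that each end $k$ carries a Majorana operator
$\gamma_k$ on the range of $\cP$.

\subsection{Pulses}
A \emph{conditional pulse} is specified by the ends $(j;k,l)$. On the range of
$\cP$ it is meant to add the term
\begin{equation}\label{eq:V0}
V_0=g\big[\delta n_c+6n_d+(x\,c\+\gamma_j+y\,d\+f+{\rm h.c.})\big],
\end{equation}
where $f=(\gamma_k+i\gamma_l)/2$ and $g$ is an energy scale. The controls
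$u=(x,y,\delta)$ go once around the quadrilateral with vertices
\begin{equation}\label{eq:loop}
\begin{aligned}
u_1&=(0,0,1),& u_2&=(1,4,1),\\ u_3&=(1,4,-1),& u_4&=(0,4,-1).
\end{aligned}
\end{equation}
That is, we turn on both tones, chirp, turn off the c tone, and return. A
\emph{plain pulse} at $j$ is the same with the d tone absent.

The actual Hamiltonian is $H_0+V(u;t)$, where $V$ is unknown and is continuous
around the loop. Its explicit dependence on the time $t$ describes drift. We
assume the following.
\begin{itemize}
\item[(P1)] $V$ is Hermitian and acts only on the trap and on the outermost $r$
sites of the addressed ends. It conserves $\Sigma_c$, which is $(-1)^{n_c}$
times the parity of the wire of $j$. It also conserves $\Sigma_d$, which is
$(-1)^{n_d}$ times the total parity of the wire or wires containing $k,l$. It
conserves $n_c$ when $x=0$. At $u_1$, and between pulses, it is a function of
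$n_c$ and $n_d$ only.
\item[(P2)] $\|\cP(V-V_0)\cP\|\le g/3$.
\item[(P3)] Let $\rho\in[0,1]$ be the position along a side of the loop. Then
$V$ extends analytically to complex $\rho$ within a distance $\rho_0$ of
$[0,1]$ and to $|{\rm Im}\,t|\le\Td$, with $\|V\|\le\Lambda g$ there.
\item[(P4)] Shifting the phase of the c tone by $\phi$ replaces $V$ by
$e^{i\phi n_c}Ve^{-i\phi n_c}$.
\end{itemize}
Condition (P1) says that each tone takes atoms only from the wires at which it
is aimed. Condition (P2) is the only calibration. It allows, for example,
simultaneous $5\%$ errors in all three complex amplitudes together with detuning
errors of $0.08g$. Condition (P3) covers polynomial nonlinearities, such as
Stark shifts, and drift of bandwidth $1/\Td$. Condition (P4) holds because the c
tone is the only term that changes $n_c$. Within these conditions $V$ may
contain bulk couplings and interactions between the trap and the addressed ends.

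We fix any $g\le g_0$, where $g_0>0$ is given in Appendix~\ref{app:pulse}. The
letters $C$, $\xi$ and $v$ denote positive constants that depend only on
$r,J,\Delta,\lambda,\Lambda,\rho_0$ and $g$. The values of $C$ and $\xi$ may
increase from one occurrence to the next.

\subsection{Other Considerations}
We assume that the wires start in their ground space and that no atoms are lost.
Fast noise and light leaking onto other ends are not part of the model. Any such
term $V'$ adds at most $\int\|V'\|dt$ to the error. The phase step is the one
control that must be precise, since an error in $\phi$ changes the gate angle by
half as much. Multiples of $\pi/4$ suffice for universality.

\section{Majorana modes}\label{sec:modes}
An interacting wire need not have a local operator that commutes with its
Hamiltonian. The following substitute is enough. We write
$O(t)=e^{iH_0t}Oe^{-iH_0t}$. The bracket $[\,,]_\mp$ is an anticommutator if both
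entries are odd and a commutator otherwise.

\begin{lemma}\label{lem:edge}
Assume (W1)--(W3) and $N\ge C$.

(a) The two lowest energies of a wire differ by at most $Ce^{-N/\xi}$.

(b) Each end $k$ of wire $w$ has an odd Hermitian operator $\Gamma_k$ on that
wire, with $\|\Gamma_k\|\le C$ and $[\Gamma_k,P_w]=0$. Their restrictions
$\gamma_k$ to the ground space obey $\{\gamma_k,\gamma_l\}=2\delta_{kl}$ and
$Z_w=-i\gamma_{2w-1}\gamma_{2w}$.

(c) Let $O$ have definite parity and act, within wire $w$, only on the $2r$
sites at the end opposite to $k$. Then for $|t|\le N/4v$,
\begin{equation}\label{eq:far}
\|[O(t),\Gamma_k]_\mp\|\le C\|O\|e^{-N/\xi}.
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:edge}. By (c), an odd operator at one end
projects onto a multiple of the Majorana operator of that end, up to
exponentially small terms. This is why a local drive takes the form of
Eq.~(\ref{eq:V0}).

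From now on we replace $H_w$ by $H_w(1-P_w)$, so that $H_0\cP=0$. By (a), this
changes an evolution of duration $T$ by at most
\begin{equation}\label{eq:flat}
CnTe^{-N/\xi}.
\end{equation}
The commutator in (c) depends on the evolution of one wire only, so (c) remains
true with a larger $\xi$.

\section{Dynamics}\label{sec:dynamics}
Let $Q=i\gamma_k\gamma_l=2f\+f-1$. The nominal term $V_0$ conserves
$(-1)^{n_d}Q$. On the range of $\cP$ it splits into blocks of three states, in
which the trap is empty, holds c, or holds d. In that order, the bright blocks
($Q=+1$ for the empty trap) are
\begin{equation}\label{eq:h}
g\begin{pmatrix}0&x&y\\x&\delta&0\\y&0&6\end{pmatrix}.
\end{equation}
The dark blocks ($Q=-1$) are the same with $y$ replaced by $0$.

Call the eigenvalues $gE_1\le gE_2\le gE_3$. Interlacing with the $2\times2$
principal submatrices gives $\delta\le E_2<2$ and $E_3\ge6$. From $u_1$ to $u_2$
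we have $\delta=1$ and $E_1\le0$. From $u_2$ to $u_4$, a bright block has
$E_1\le-2$, and a dark block has $E_2-E_1=(\delta^2+4x^2)^{1/2}\ge1$. All
spacings on these three sides are therefore at least $g$. On the last side $n_c$
is conserved, and the two levels with $n_c=0$ are at least $6g$ apart. All
eigenvalues lie in $[-3g,9g]$.

At $u_1$ the c state is the second level. At $u_4$ it has energy $-g$. It is then
the second level of a bright block, whose other levels are $-2g$ and $8g$. It is
the lowest level of a dark block, whose other levels are $0$ and $6g$. A slow
loop thus exchanges the empty trap with the c state in dark blocks only.

To make this exponentially accurate, we traverse each side as
\begin{equation}\label{eq:ramp}
\rho=\frac12+\frac{\tanh(\sinh s)}{2\tanh(\sinh S)},\qquad -S\le s\le S,
\end{equation}
with $dt=\tau\,ds$. One pulse lasts $\Tp=8S\tau$.

\begin{lemma}\label{lem:pulse}
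For an integer $q\ge2$, take $\tau=Cq$ and $S=\log(Cq)$. Suppose that
$\Tp\le N/4v$ and $\Td\ge\tau$. On states in the range of $\cP$ with $n_d=0$, the
exact evolution under a conditional pulse is within
$\epsilon_{\rm p}=C(e^{-q/2}+e^{-N/\xi})$ of
\begin{multline}\label{eq:W}
W=\tfrac{1+Q}{2}\big[e^{i\theta_0}(1-n_c)+e^{i\theta_1}n_c\big]\\
+\tfrac{1-Q}{2}\big[e^{i\theta_2}c\+\gamma_j+e^{i\theta_3}\gamma_jc\big].
\end{multline}
The $\theta_i$ are real numbers. For a plain pulse the same holds with $Q$
replaced by $-1$.
\end{lemma}
We prove this in Appendices~\ref{app:pulse} and \ref{app:adiabatic}. The lemma
confines the effect of all imperfections to four unknown phases. These depend on
the device, on the ends, and, if there is drift, on the starting time.

\section{Quantum Gates}\label{sec:gates}
We now calculate with Eq.~(\ref{eq:W}), at a cost of $\epsilon_{\rm p}$ per
pulse. Each sequence begins and ends with an empty trap, and we drop overall
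phases.

\subsection{Parity Flips}
A plain pulse at $j$ followed by one at $k$ applies
\begin{equation}
F=\gamma_kc\,c\+\gamma_j=\gamma_k\gamma_j .
\end{equation}
The unknown phases enter only as an overall factor, even with drift. This
operation reverses the sign of $Q=i\gamma_k\gamma_l$.

\subsection{Two-Majorana Rotations}
Apply a conditional pulse, step the phase by $\phi$, and apply it again. By
(P4) this block performs $e^{i\phi n_c}We^{-i\phi n_c}W$. Between the pulses
$n_c=(1-Q)/2$, and afterwards $n_c=0$. The block is therefore
\begin{equation}\label{eq:K}
K(\phi)=D(Q)\,e^{i\phi Q/2},
\end{equation}
where the phases $D(\pm1)$ are unknown but do not depend on $\phi$. Without
drift, $D$ is the same at each repetition. Since $D(Q)D(-Q)$ is a number,
\begin{equation}\label{eq:two}
K(2\theta)\,F\,K(0)\,F=e^{i\theta Q}.
\end{equation}
This takes 8 pulses.

\subsection{Four-Majorana Rotations}
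Let $Q_1=-Z_w$ and $Q_2=-Z_{w'}$ be the end pairs of two wires, and take $j$ on a
third wire. Call the two conditional pulses $W_1$ and $W_2$. Each toggles $n_c$
when its pair is dark, so after both we have $n_c=(1-Q_1Q_2)/2$. We step the
phase and repeat the pulses in reverse order. The factors $\gamma_j$ occur in
pairs and commute with $Q_1$ and $Q_2$. Hence
\begin{equation}\label{eq:K2}
K(\phi)=D(Q_1,Q_2)\,e^{i\phi Q_1Q_2/2}.
\end{equation}
The flip $F_i$, made from $j$ and one end of pair $i$, reverses $Q_i$ and leaves
the other pair alone. The sequence
\begin{equation}\label{eq:four}
K(2\theta)F_1K(0)F_2K(0)F_1K(0)F_2=e^{i\theta Z_wZ_{w'}}
\end{equation}
visits each of the four sign patterns once, so the four factors $D$ multiply to
a number. This takes 24 pulses.

\subsection{Drift and the Total Error}
With drift, $D$ depends on the starting time of the block, and
Eqs.~(\ref{eq:two}) and (\ref{eq:four}) no longer cancel it. We then run $p$
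blocks for each sign pattern. We choose their starting times so that every
polynomial of degree below $p$ has the same sum over each pattern.
Appendix~\ref{app:drift} shows that this takes $O(p)$ pulses and a time
$O(p^2\Tp)$. It leaves an error $Cp(\epsilon_{\rm p}+2^{-p})$, provided that
$\Td\ge Cp^2\Tp^2$.

Now let $L=\log(1/\epsilon)$ and take $p=q=\lceil CL\rceil$, so that
$\Tp=O(L\log L)$. Adding the errors of the pulses and Eq.~(\ref{eq:flat}) gives
our main result.

\begin{theorem}\label{thm:main}
Assume (W1)--(W3) and (P1)--(P4), with $n\ge2$ and $g\le g_0$. Let $L\ge2$ and
$N\ge C(L\log L+\log n)$. Let $G$ be either $e^{i\theta(i\gamma_k\gamma_l)}$ for
any two ends, or $e^{i\theta Z_wZ_{w'}}$ for any two wires, with any angle
$\theta$. There is a pulse sequence, depending only on $G$, $L$ and the
constants in the assumptions, whose exact evolution $\cU$ satisfies
\begin{equation}
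\min_\chi\big\|(\cU-e^{i\chi}G)\,\cP(1-n_c)(1-n_d)\big\|\le e^{-L}
\end{equation}
for every device in each of the following classes.

(a) If $V$ does not drift, the sequence has at most 24 pulses and lasts at most
$CL\log L$.

(b) If $\Td\ge CL^4\log^2L$, the sequence has at most $CL$ pulses and lasts at
most $CL^3\log L$.
\end{theorem}
Some limit on the bandwidth of the noise is unavoidable in this scheme. A brief
detuning of area $\phi$ in the middle of a block has the same effect as the
phase step itself.

\section{$n$ Logical Qubits Composed Of $n+1$ Physical Qubits}\label{sec:logical}

\subsection{Construction of Logical Qubits}
We use the encoding of Ref.~\cite{SM}, in which wire $n+1$ keeps the total parity
fixed. It is optimal, since a parity sector of $n+1$ wires has dimension $2^n$.
Write $\gamma_{2w-1}=Z_1\cdots Z_{w-1}X_w$ and
$\gamma_{2w}=Z_1\cdots Z_{w-1}Y_w$. The logical operators are $\bar Z_w=Z_w$ and
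$\bar X_w=X_wX_{n+1}$ for $w\le n$.

Theorem~\ref{thm:main} directly supplies all rotations about $\bar Z_w$ and
$\bar Z_w\bar Z_{w'}$. It therefore supplies the controlled-$Z$ gate,
$\exp[i\pi(1-\bar Z_w)(1-\bar Z_{w'})/4]$. It also supplies rotations about
\begin{equation}
i\gamma_{2w}\gamma_{2n+1}=-\bar X_w\bar Z_{w+1}\cdots\bar Z_n .
\end{equation}
Conjugation by controlled-$Z$ gates between $w$ and $w+1,\dots,n$ removes the
string. We thus have every single-qubit gate and controlled-$Z$, which are
universal \cite{Barenco}. A circuit of $M$ one- and two-qubit gates needs
$O(nM)$ of our rotations, and their errors at most add. With two wires per
logical qubit \cite{BK} there are no strings, and $O(M)$ rotations suffice.

\subsection{Measurement and Initialization}
A conditional pulse on the two ends of wire $w$ fills the trap when $Z_w=+1$ and
leaves it empty otherwise. A nondestructive measurement of $n_c$ then measures
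$\bar Z_w$, with the pulse contributing an error $\epsilon_{\rm p}$. If an atom
is found, a plain pulse at $j$ returns it and undoes the factor $\gamma_j$. To
initialize the register, we measure each qubit and correct it with a flip $F$
involving wires $w$ and $n+1$.

\subsection{Limits on Interactions and Gate Time}\label{sec:limits}
Some interaction is necessary, as is well known \cite{BK,Terhal}. If the wires,
trap and drive are all quadratic, then Wick's theorem holds at all times for a
register that starts in a basis state. The pure Gaussian states of $n+1$ modes
with fixed parity form a compact manifold of real dimension $n(n+1)$. The pure
states of $n$ qubits form one of dimension $2^{n+1}-2$. These numbers agree for
$n=2$, the case treated in Ref.~\cite{SM}. For $n\ge3$ the first is smaller, so
most logical states cannot even be approximated.

The time in Theorem~\ref{thm:main}(a) is close to the minimum.

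\begin{theorem}\label{thm:lower}
Let $H(t)=H_1(t)+\zeta V_1(t)$, where $H_1$ conserves $Z_1$, and let
$0<\eta\le1$. Suppose that the evolution performs
$e^{i(\pi/8)(i\gamma_2\gamma_3)}$ with error at most $\epsilon$ for every $\zeta$
with $|\zeta-1|\le\eta$. Then
\begin{equation}
\int\|V_1\|\,dt\ge\frac{\eta}{24}
\left[\frac{\log(1/16\epsilon)}{\log(2/\eta)}-4\right].
\end{equation}
\end{theorem}
The proof, a standard polynomial approximation argument, is in
Appendix~\ref{app:lower}. Here $V_1$ collects the terms that move atoms into or
out of the wires, and $\zeta$ is their unknown common strength. With bounded
drive, tolerance of any fixed amplitude error thus costs a time of order $L$. We
have not determined whether the remaining factor $\log L$ can be removed.

\section{Summary}\label{sec:summary}
We have shown that one interacting trap turns microwave control of Majorana edge
modes into a universal scheme for any number of qubits. A chirp copies a
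Majorana parity into the trap, a phase step sets the rotation angle, and an echo
removes everything else. For any gapped wires with edge modes, and with only a
fixed rough calibration, the error decreases almost exponentially with the gate
time and the wire length. Band-limited drift costs only a polynomial factor in
$\log(1/\epsilon)$. These are asymptotic results. We have not optimized the
constants, and we have not treated thermal excitations or atom loss.

\appendix
\section{Edge modes}\label{app:edge}
We use the Lieb-Robinson bound for fermions \cite{HK,NSY} in the following form.
Under (W1), let $b$ and $O$ have definite parity. Let $b$ act on the $r$ sites at
one end of a wire, and let $O$ act within that wire only on the $2r$ sites at
the other end. Then
\begin{equation}\label{eq:LR}
\|[O,b(t)]_\mp\|\le C\|O\|\|b\|e^{v|t|-N}.
\end{equation}
Put $m=\lfloor\Delta N/(32ev)\rfloor$ and ${\rm sinc}\,z=(\sin z)/z$, and define
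\begin{equation}
\mathcal F(t)=\frac{\sin(\Delta t/2)}{\pi t}\,
{\rm sinc}\frac{\Delta t}{8}\left({\rm sinc}\frac{\Delta t}{8m}\right)^m .
\end{equation}
Its Fourier transform is the indicator of $[-\Delta/2,\Delta/2]$ convolved with
a probability density on $[-\Delta/4,\Delta/4]$. The transform therefore equals
$1$ for $|\omega|\le\Delta/4$ and $0$ for $|\omega|\ge3\Delta/4$. The first two
factors of $\mathcal F$ are bounded by
$\min\{\Delta/2\pi,\,8/(\pi\Delta t^2)\}$, whose integral is below $3$. The last
factor is at most $1$, and at most $e^{-m}$ for $|t|\ge N/4v$.

Let $b_L$ and $b_R$ be the operators in (W3), and drop the wire label. For each
of them set
\begin{equation}
\Gamma^0=\|PbP\|^{-1}\int\mathcal F(t)\,b(t)\,dt .
\end{equation}
This operator is odd and Hermitian, with norm at most $3/\lambda$. By (W2) it
commutes with $P$ and restricts to $\gamma^0=PbP/\|PbP\|$. The restriction is an
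off-diagonal Hermitian $2\times2$ matrix of unit norm, so it squares to $1$.
Split the integral at $|t|=N/4v$ and use Eq.~(\ref{eq:LR}) on the inner part.
This gives Eq.~(\ref{eq:far}) for $\Gamma^0$, with the bound
$C\|O\|(e^{-N/2}+e^{-m})$.

Take $\Gamma_L=\Gamma_L^0$. Applying Eq.~(\ref{eq:far}) to $O=b_R$ at $t=0$ and
projecting gives $\|\{\gamma^0_R,\gamma_L\}\|\le Ce^{-N/\xi}$. After a possible
change of sign of $b_R$, the matrix $\gamma_R^0$ is then within $Ce^{-N/\xi}$ of
$\gamma_R=i\gamma_LZ$. Setting $\Gamma_R=\Gamma_R^0+(\gamma_R-\gamma_R^0)P$
proves (b) and (c).

For (a), write the Hamiltonian on the ground space as a constant plus $E_sZ/2$.
The odd operator $O=i[H_w,b_R]$ acts on the last $2r$ sites and has norm at most
$4rJ$. Its projection is $iE_s\|Pb_RP\|Z\gamma_R^0$, and $iZ\gamma_R=\gamma_L$.
The anticommutator of this projection with $\gamma_L$ has norm at least
$\lambda|E_s|$ for large $N$. Equation~(\ref{eq:far}) now gives
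$|E_s|\le Ce^{-N/\xi}$.

\section{Action of one pulse}\label{app:pulse}
Wires that are not addressed factor out, and we omit them. We write $\bar k$ for
the end opposite to $k$.

\subsection{Symmetry sectors}
The joint eigenvectors of $\Sigma_c$, $\Sigma_d$, $Q$, $n_c$ and $n_d$ form a
basis of the range of $\cP$, unique up to phases. (For a plain pulse, omit $Q$.)
If $k$ and $l$ lie on one wire, each sector of the exact symmetries
$(\Sigma_c,\Sigma_d)$ contains a single block of the form (\ref{eq:h}). A plain
pulse, in the sector $\Sigma_d=1$, gives a dark block without its third state.
In these two cases we set $\Gamma=0$.

If $k$ and $l$ lie on different wires, each sector contains one bright and one
dark block. Their levels can cross, and no microscopic symmetry separates them.
We therefore add an auxiliary term $7g\Gamma$ with
$\Gamma=i\Gamma_{\bar k}\Gamma_{\bar l}$, and show below that it does not affect
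the result. It commutes with $\cP$, $\Sigma_c$, $\Sigma_d$ and $n_c$. On the
range of $\cP$ it equals $\pm7g\Sigma_d(-1)^{n_d}Q$, with a fixed sign. It thus
offsets the two blocks by $14g$, leaving at least $2g$ between their levels.

\subsection{Level spacings}
Let $H_0'=H_0+7g\Gamma$ and $H'=H_0'+V$. Choose a constant $\Lambda'\ge1$ with
$\Lambda'\ge\Lambda+7\|\Gamma\|$, and set
\begin{equation}
g_0=\min\{\Delta/8\Lambda',\ \Delta/48\Lambda^2\}.
\end{equation}
The part $B$ of $H'$ that connects $\cP$ with $1-\cP$ has norm at most
$\Lambda g$, so
\begin{equation}
B\ge-\frac{2\Lambda^2g^2}{\Delta}\cP-\frac\Delta2(1-\cP).
\end{equation}
We also have $\|\cP H'\cP\|\le\Delta/8$, while the compression of $H'$ to the
range of $1-\cP$ is at least $7\Delta/8$. By the min-max principle, the low
eigenvalues of $H'$ lie within $g/24$ of those of $\cP H'\cP$, and all others are
at least $3\Delta/8$. By (P2), the low eigenvalues are then within $3g/8$ of the
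nominal ones.

This argument applies in each $(\Sigma_c,\Sigma_d)$ sector. When $x=0$ it also
applies in each sector of $n_c$. With the spacings found in
Sec.~\ref{sec:dynamics}, every low level is therefore simple and isolated by at
least $g/4$ within its sector, where we resolve $n_c$ on the last side. At $u_1$
and $u_4$ the levels have their nominal order and nominal values of $n_c$. At
$u_1$ the eigenvectors are exactly the basis vectors, by (P1).

Appendix~\ref{app:adiabatic} shows that each level is followed around the loop
with error $Ce^{-q/2}$. On the range of $\cP$ with $n_d=0$, the evolution $\cU'$
under $H'$ is thus within $Ce^{-q/2}$ of $W_0D'$. Here $D'$ is a diagonal
unitary, and $W_0$ is Eq.~(\ref{eq:W}) with all $\theta_i=0$.

\subsection{Removing the auxiliary term}
The pulse does not act on the ends $\bar k$ and $\bar l$. Duhamel's formula and
Eq.~(\ref{eq:far}) therefore give, for $O=V(u;t)$ and $0\le t\le\Tp$,
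\begin{align}
\|e^{iH_0't}Oe^{-iH_0't}-O(t)\|
&\le7g\int_0^t\|[\Gamma,O(t')]\|\,dt'\nonumber\\
&\le C\Tp e^{-N/\xi}.
\end{align}
The interaction-picture evolutions $\cU_I=e^{iH_0\Tp}\cU$ and
$e^{iH_0'\Tp}\cU'$ then differ by at most $C\Tp^2e^{-N/\xi}$. Powers of
$\Tp\le N/4v$ can be absorbed into $\xi$. The operator
$e^{-iH_0\Tp}e^{iH_0'\Tp}$ preserves the range of $\cP$ and is diagonal in our
basis. So the true evolution $\cU$ is within $\epsilon_{\rm p}$ of $W_0D$, for
another diagonal unitary $D$.

\subsection{The phases}
Let $e$ be any end that is not addressed. The generator of $\cU_I$ is $V$ evolved
with $H_0$, so Eq.~(\ref{eq:far}) gives
$\|[\cU_I,\Gamma_e]\|\le C\Tp e^{-N/\xi}$. Since $H_0\cP=0$ and
$[\Gamma_e,\cP]=0$, the same bound holds for $[\cP\cU\cP,\gamma_e]$. The operator
$W_0$ commutes with $\gamma_e$, so $\|[D,\gamma_e]\|\le C\epsilon_{\rm p}$.

The operator $\gamma_{\bar j}$ reverses $\Sigma_c$ and preserves the other
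labels. When $k$ and $l$ lie on different wires, $\gamma_{\bar k}$ reverses
$\Sigma_d$ and preserves the other labels. Together they connect all basis
vectors with $n_d=0$ and given values of $Q$ and $n_c$. Up to
$C\epsilon_{\rm p}$, the entries of $D$ thus depend only on $Q$ and $n_c$. This
is Eq.~(\ref{eq:W}).

\section{Following a level}\label{app:adiabatic}
We use the iteration of Refs.~\cite{Nenciu,Joye}, with constants that do not
depend on the dimension or on $\|H_0\|$. Fix a sector and a side of the loop.
Write $H(s)$ for $H'$, so that $i\partial_s\psi=\tau H(s)\psi$. The level to be
followed is isolated by $\kappa=g/4$.

For $|{\rm Im}\,s|\le1/2$, the identity
$|\cosh(a+ib)|^2=\sinh^2a+\cos^2b$ shows that the ramp (\ref{eq:ramp}) is
analytic and obeys
\begin{equation}\label{eq:tail}
|d\rho/ds|\le C\exp(-e^{|{\rm Re}\,s|}/C).
\end{equation}
By (P3) and $\Td\ge\tau$, there is then a constant $0<\alpha\le1/2$ such that
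$\|H(s)-H(s_0)\|\le\kappa/16$ on the disc $|s-s_0|\le\alpha$, for every
$s_0\in[-S,S]$.

Draw a circle of radius $\kappa/2$ around the chosen eigenvalue of $H(s_0)$. If
$\|M-H(s_0)\|\le\kappa/4$, the resolvent of $M$ on this circle is at most
$4/\kappa$. The associated Riesz projector $\Pi[M]$ has rank one, is analytic in
$M$, and satisfies
\begin{equation}\label{eq:riesz}
\|\Pi[M]\|\le2,\quad \|\Pi[M]-\Pi[\tilde M]\|\le\frac8\kappa\|M-\tilde M\| .
\end{equation}
Starting from $A_{-1}=0$, define
\begin{equation}
\Pi_\ell=\Pi[H-A_{\ell-1}/\tau],\qquad A_\ell=i[\partial_s\Pi_\ell,\Pi_\ell].
\end{equation}
Let $d_\ell$ be the supremum of $\|A_\ell-A_{\ell-1}\|$ on the disc of radius
$\alpha/2-\ell\alpha/4q$, for $0\le\ell\le q$. Cauchy's estimate gives
$d_0\le16/\alpha$. Next we have
\begin{multline}
A_{\ell+1}-A_\ell=i[\partial_s(\Pi_{\ell+1}-\Pi_\ell),\Pi_{\ell+1}]\\
+i[\partial_s\Pi_\ell,\Pi_{\ell+1}-\Pi_\ell].
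\end{multline}
Equation~(\ref{eq:riesz}) and Cauchy's estimate with margin $\alpha/4q$ give
\begin{equation}
d_{\ell+1}\le\frac{256\,q}{\kappa\tau\alpha}\,d_\ell .
\end{equation}
Take $\tau\ge700q/\kappa\alpha$. By induction $d_\ell\le16e^{-\ell}/\alpha$ and
$\|A_\ell\|/\tau\le\kappa/8$, so Eq.~(\ref{eq:riesz}) applies at every step.
These bounds use only that the analytic family stays within $\kappa/8$ of
$H(s_0)$.

For real $s$ the $\Pi_\ell$ are orthogonal projectors and do not depend on the
choice of $s_0$. The generator $\tau H-A_{q-1}+A_q$ transports $\Pi_q$ exactly,
because $\tau H-A_{q-1}$ commutes with $\Pi_q$ and
$-i[A_q,\Pi_q]=\partial_s\Pi_q$. It differs from $\tau H$ by at most $d_q$. The
true evolution therefore carries the range of $\Pi_q(-S)$ to that of $\Pi_q(S)$
with error at most $32Se^{-q}/\alpha\le Ce^{-q/2}$.

It remains to join the sides. Near a vertex, let $\tilde H(s)$ have the controls
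frozen at that vertex, with the drift retained. For $S=\log(Cq)$,
Eq.~(\ref{eq:tail}) gives $\|\tilde H-H\|\le Ce^{-q}$ on the disc around the
endpoint. Apply the iteration to $H+z(\tilde H-H)$. For complex $|z|\le e^q/C$
this family stays within $\kappa/8$ of $H(s_0)$, so its $\Pi_q$ at the endpoint
is analytic in $z$ and bounded by $2$. By the Schwarz lemma, the projectors for
$H$ and $\tilde H$ differ by at most $Ce^{-q}$.

The two sides that meet at a vertex share the same frozen family, so their
projectors agree to this accuracy. At $u_4$ the frozen family conserves $n_c$,
and the iteration gives the same result whether or not we resolve $n_c$. At $u_1$
its eigenvectors are constant, so all $A_\ell$ vanish and $\Pi_q$ projects onto a
basis vector. The total error is $Ce^{-q/2}$, which completes the proof of
Lemma~\ref{lem:pulse}.

\section{Drifting couplings}\label{app:drift}
We treat the four-Majorana gate. For the two-Majorana gate, use two sign
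patterns in place of four. Let $E_\nu$, for $\nu=1,\dots,4$, be $1$, $F_1$, $F_2$
and $F_1F_2$. We start blocks at the times $t_*+z_{\nu i}$, where
\begin{equation}
z_{\nu i}=T_0\cos\frac{(10i+\nu)\pi}{5p},\qquad i=0,\dots,p-1,
\end{equation}
and $T_0=100p^2\Tp$. Each block is conjugated by $E_\nu$. One block with $\nu=1$
has $\phi=2\theta$, and the others have $\phi=0$.

The $4p$ cosines are distinct, since $\nu+\nu'$ is never a multiple of $10$.
Their spacing is at least $1-\cos(\pi/5p)\ge2/25p^2$. The blocks therefore start
at least $8\Tp$ apart. This leaves room for a block and for the at most two flips
that change one $E_\nu$ into the next. For $m<p$, the sum $\sum_iz_{\nu i}^m$
does not depend on $\nu$. Indeed, the average of a trigonometric polynomial of
degree below $p$ over $p$ equally spaced angles is its constant term.

For each sign pattern $\sigma$ of $(Q_1,Q_2)$, fix a ground state
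$|\sigma\rangle$ with an empty trap. Let $k_\sigma(z)$ be its exact return
amplitude under a block with $\phi=0$ that starts at $t_*+z$. For real $z$,
Lemma~\ref{lem:pulse} shows that the block is described by Eq.~(\ref{eq:K2}) with
$D(\sigma)=k_\sigma(z)$, up to $C\epsilon_{\rm p}$. We may assume that
$|k_\sigma(0)|\ge3/4$, since otherwise $\epsilon_{\rm p}\ge1/C$ and the claimed
bound is trivial.

By (P3), $k_\sigma$ is analytic in $z$. The Schwarz lemma gives
$\|V(u;t+z)-V(u;t)\|\le2\Lambda g|z|/\Td$ for $|z|\le\Td$. Let
$R=\Td/(40\Lambda g\Tp)$. A block lasts $4\Tp$, so for $|z|\le R$ the Dyson
series gives
\begin{equation}
|k_\sigma(z)-k_\sigma(0)|\le e^{1/5}-1<1/4 .
\end{equation}
Thus $\ell_\sigma(z)=\log[k_\sigma(z)/k_\sigma(0)]$ is analytic and bounded by
$1/2$ on this disc. For $|z|\le R/2$ it is within $2^{-p}$ of its Taylor
polynomial of degree $p-1$. If $\Td\ge8000\Lambda gp^2\Tp^2$, then $T_0\le R/2$,
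and
\begin{equation}\label{eq:moments}
\Big|\sum_i\ell_\sigma(z_{\nu i})-\sum_i\ell_\sigma(z_{1i})\Big|\le2p\,2^{-p}.
\end{equation}

Let $\nu\sigma$ be the pattern into which $E_\nu$ takes $\sigma$. Apart from the
intended rotation, a state with pattern $\sigma$ acquires the factor
\begin{equation}
\prod_\nu k_{\nu\sigma}(0)^p\,
\exp\sum_{\nu,i}\ell_{\nu\sigma}(z_{\nu i}).
\end{equation}
By Eq.~(\ref{eq:moments}), replacing every $z_{\nu i}$ by $z_{1i}$ changes the
exponent by at most $8p\,2^{-p}$. After this replacement the factor does not
depend on $\sigma$, because $\nu\sigma$ runs over all four patterns. Flips and
idle periods contribute only overall phases. The gate error is therefore at most
$Cp(\epsilon_{\rm p}+2^{-p})$.

\section{Lower bound on the gate time}\label{app:lower}
Start from a ground state with $Z_1=1$, and let $\Phi(\zeta)$ be the final value
of $\langle Z_1\rangle-\cos(\pi/4)$. The ideal gate gives $\Phi=0$, so
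$|\Phi|\le2\epsilon$ for $|\zeta-1|\le\eta$. At $\zeta=0$ the parity is
conserved, so $\Phi(0)>1/4$.

Put $\mathcal A=\int\|V_1\|dt$. In the Dyson series, the coefficient of $\zeta^i$
in $\Phi$ is at most $(2\mathcal A)^i/i!$ for $i\ge1$. Truncating at degree $m$
leaves, for $|\zeta|\le2$, a remainder of at most
\begin{equation}
\sum_{i>m}\frac{(4\mathcal A)^i}{i!}\le(\eta/4)^m e^{16\mathcal A/\eta}.
\end{equation}
By Chebyshev's extremal inequality, a polynomial of degree $m$ that is bounded by
$1$ on $[1-\eta,1+\eta]$ is bounded by $(2/\eta)^m$ at the origin. Hence
\begin{equation}
\tfrac14\le2\epsilon\,(2/\eta)^m+2^{-m}e^{16\mathcal A/\eta}.
\end{equation}
For $m=\lceil24\mathcal A/\eta\rceil+3$ the last term is at most $1/8$. Then
$16\epsilon\ge(\eta/2)^m$ with $m\le24\mathcal A/\eta+4$, which proves
Theorem~\ref{thm:lower}.

\end{document}
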